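\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]
\newcommand\eps{\varepsilon}
\newcommand\ab{\mathrm{ab}}
\title{The Hall--Paige theorem is stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hall--Paige theorem determines the finite groups whose multiplication table has a transversal. We show that transversals survive when such a table is replaced by a nearby Latin square, which need not satisfy any algebraic identity. Let $G$ be a group of order $n$ satisfying the Hall--Paige condition, and let $L$ be a Latin square of order $n$. For an absolute constant $\eps>0$, we find a transversal of $L$ in each of the following situations.
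\begin{enumerate}
\item $L$ differs from the table of $G$ in at most $\eps n^2$ cells, and $G$ has no cyclic quotient of order greater than $\sqrt n/\log^3 n$. The order of magnitude $n^2$ is best possible.
\item $G$ is arbitrary, and the differences are confined to at most $\min\{\eps n,\sqrt n/12\}$ rows, columns and symbols.
\item $G$ is arbitrary, and each row, column and symbol contains at most $\eps n$ differences.
\end{enumerate}
This verifies Ryser's conjecture in a neighbourhood of the table of each group of odd order. It does not settle the conjecture.
\end{abstract}

\section{Introduction}

This paper studies how much of the group structure is needed for a multiplication table to have a transversal. A \textbf{Latin square} of order $n$ is an $n\times n$ array on $n$ symbols with no repetition in any row or column. A \textbf{line} is a row, a column, or the set of cells carrying one symbol. A \textbf{partial transversal} is a set of cells meeting each line at most once, and it is a \textbf{transversal} if it has size $n$. We write $M(G)$ for the multiplication table of a group $G$, write $G'$ for the commutator subgroup, and put $G^\ab=G/G'$. We call $G$ a \textbf{Hall--Paige group} if its elements sum to zero in $G^\ab$. Equivalently, its Sylow $2$-subgroups are trivial or non-cyclic.

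Hall and Paige \cite{HP} conjectured in 1955 that $M(G)$ has a transversal exactly when $G$ is a Hall--Paige group. This was proved by Wilcox, Evans and Bray \cite{Wil,Ev,Bray}, and Eberhard, Manners and Mrazovi\'c \cite{EMM} later counted the transversals asymptotically. M\"uyesser and Pokrovskiy \cite{MP} showed that the analogous sum condition remains sufficient when the rows, columns and symbols are restricted to random-like subsets. Lu, Wang and Zhang \cite{LWZ} found the asymptotically sharp density above which arbitrary subsets may be used. In all of these results, every cell of the array obeys the group law.

For general Latin squares the central problem is Ryser's conjecture, which asserts that every Latin square of odd order has a transversal. Montgomery \cite{Mon} proved that every large Latin square has a partial transversal of size $n-1$. Full transversals are known for random and quasirandom Latin squares \cite{Kwan,EMM2}. Squares close to a group table lie at the opposite extreme from these, and they are a standard source of examples in which transversals are scarce or severely restricted \cite{EW,Lur}. Our main result shows that they still have transversals.

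Below, the rows, columns and symbols of $L$ are each labelled by the elements of $G$, in any way. A cell is \textbf{changed} if its entries in $L$ and $M(G)$ differ.

\begin{theorem}[Main result]\label{thm:main}
There is an absolute constant $\eps>0$ such that the following holds. Let $G$ be a Hall--Paige group of order $n$, and let $L$ be a Latin square of order $n$ with at most $\eps n^2$ changed cells. Suppose that one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $G$ has no cyclic quotient of order greater than $\sqrt n/\log^3 n$.
\item Some set of at most $\sqrt n/12$ lines of $L$ covers all cells whose entries in $L$ and $M(G)$ lie in different cosets of $G'$.
\item Every line of $L$ contains at most $\eps n$ changed cells.
\end{enumerate}
Then $L$ has a transversal.
\end{theorem}

In cases (a) and (b), a line of $L$ may have nothing in common with $M(G)$. A transversal may therefore be forced to use changed cells, about which we know only the Latin property.

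One ingredient is a version of the Hall--Paige theorem with forbidden cells. Following \cite{MP}, let $H_G$ be the $3$-partite hypergraph whose classes $G_A,G_B,G_C$ are copies of $G$ and whose edges are the triples $(x,y,z)$ with $xyz=e$. Its perfect matchings correspond to the transversals of $M(G)$. The \textbf{charge} $\sigma(W)$ of a set of vertices $W$ is the sum of its elements in $G^\ab$.

\begin{theorem}\label{thm:robust}
There is $\gamma>0$ such that the following holds for every sufficiently large group $G$, of order $n$ say. Let $X\subseteq G_A$, $Y\subseteq G_B$ and $Z\subseteq G_C$ have the same size, at least $(1-\gamma)n$, and suppose that $\sigma(X\cup Y\cup Z)=0$. Let $F$ be a set of edges of $H_G$ with maximum degree at most $\gamma n$. Then $H_G[X,Y,Z]$ has a perfect matching containing no edge of $F$.
\end{theorem}

Theorem~\ref{thm:main} falls well short of Ryser's conjecture. It says nothing about Latin squares far from every group table. Moreover, for groups with a very large cyclic quotient, such as $\mathbb Z_n$, only cases (b) and (c) are available. We discuss this gap in Section~\ref{sec:concluding}.

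\subsection{Applications}

\subsubsection{Ryser's conjecture near group tables}
Every group of odd order is a Hall--Paige group, so Theorem~\ref{thm:main} gives the following.

\begin{corollary}
Let $G$ be a group of sufficiently large odd order $n$. A counterexample to Ryser's conjecture cannot be obtained from $M(G)$ by making changes within $\sqrt n/12$ lines. If $G$ has no cyclic quotient of order greater than $\sqrt n/\log^3n$, then every counterexample of order $n$ differs from every isotope of $M(G)$ in more than $\eps n^2$ cells.
\end{corollary}

\subsubsection{The distance to a square with no transversal}
Condition (a) holds for all large perfect groups, symmetric groups, dihedral groups, groups $\mathrm{GL}_k(q)$ with $k\ge2$, and groups $\mathbb Z_p^k$ with $k\geq3$. For the Hall--Paige groups among these, a positive proportion of the table must be rewritten in order to destroy all transversals. This order of magnitude cannot be improved. Indeed, the tables of $\mathbb Z_2^2\times\mathbb Z_3^k$ and $\mathbb Z_4\times\mathbb Z_3^k$ can be labelled so that they differ in $n^2/4$ cells, and the second has no transversal.

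\subsubsection{Extending families of transversals}
Take $F$ in Theorem~\ref{thm:robust} to be a union of transversals, and take $X,Y,Z$ to be the lines missed by a partial transversal. This gives the following.

\begin{corollary}
Let $G$ be a sufficiently large Hall--Paige group, and fix at most $\gamma n$ transversals of $M(G)$. Any partial transversal of size at most $\gamma n$ that is disjoint from all of them extends to a transversal disjoint from all of them.
\end{corollary}

\subsection{Organisation of the paper}
Section~\ref{sec:outline} outlines the argument, and Section~\ref{sec:prelim} collects the results that we quote. We prove Theorem~\ref{thm:robust} in Section~\ref{sec:robust} and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:concluding} contains some open problems.

\section{Proof strategy for the main result}\label{sec:outline}

After inverting the labels of the symbols, we regard $L$ as a second $3$-partite hypergraph on the vertex set $V$ of $H_G$. Its vertices are the lines and its edges are the cells. The changed cells are the edges of $L$ that are not in $H_G$. Call a vertex \textbf{bad} if it lies in more than $\gamma n$ changed cells. There are few bad vertices. By Theorem~\ref{thm:robust}, it suffices to cover them by a small matching of $L$ with charge zero. Covering them is easy, but changed cells can have arbitrary charges, and the difficulty is to make these cancel.

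\subsection{Cancelling the charges}
Suppose first that all cells of non-zero charge meet a small set $T$ of vertices. In a cell $(x,y,z)$, the row $x$ behaves as though its label were $-\sigma(y)-\sigma(z)$. In any one column of $L$, these apparent labels are a rearrangement of the true labels of the rows. This suggests choosing one cell for each row in $T$ so that their apparent labels rearrange their true labels, which makes the total charge zero. The cells must have distinct columns and symbols, and must avoid the columns and symbols in $T$. In Lemma~\ref{lem:cover} we show that this is possible when $|T|\le\sqrt n/12$. The proof combines an inclusion--exclusion count with an alternating tree in which each step uses a fresh cell, in the spirit of Drisko's theorem \cite{Dri}.

In case (a) there may be $\Omega(n^2)$ cells of non-zero charge, and we use them to our advantage. We find a subgroup $K\le G^\ab$ and a small reserve of cells that can alter the charge by any element of $K$. At the same time, we relabel the bad vertices so that, modulo $K$, every cell avoiding some $o(\sqrt n)$ vertices has sum zero. The Latin property forces the new labels to be equidistributed, which returns us to the previous situation.

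\subsection{Absorption}
Theorem~\ref{thm:robust} is proved by absorption. The use of paired vertices and of short products of commutators comes from \cite{MP}. From \cite{LWZ} we take the ideas of replacing an auxiliary vertex by a pair, of attaching a partner to each edge, and of using two copies of a template. The additional requirement here is that forbidden edges must be avoided. We meet it by writing the set to be absorbed as a signed sum of edges, and then subdividing this sum so that each of its edges is uniformly distributed, apart from the vertices being absorbed.

\section{Preliminaries}\label{sec:prelim}

A set of vertices is \textbf{balanced} if it meets the three classes equally. A hypergraph is \textbf{linear} if any two vertices lie in at most one edge. We write $a\ll b$ to mean that $a$ is sufficiently small in terms of $b$. Implicit constants are absolute.

\subsection{Matchings}

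\begin{theorem}[Kahn \cite{Kahn}; see {\cite[Theorem 2.7]{LWZ}}]\label{thm:kahn}
For every $\eta>0$ there is $\delta>0$ such that the following holds. Suppose that a $3$-uniform hypergraph $H$ has a fractional matching of total weight $w$, in which the edges through any two vertices have total weight less than $\delta$. Then $H$ has a matching of size at least $w-\eta|V(H)|$.
\end{theorem}

The next proof follows the corresponding arguments in \cite{LWZ}.

\begin{lemma}\label{lem:nibble}
Let $1/n\ll\eta$. Let $H$ be a linear $3$-partite $3$-uniform hypergraph with classes of the same size $m\le n$ and minimum degree at least $0.9n$. Then $H$ has a matching missing at most $\eta n$ vertices.
\end{lemma}

\begin{proof}
We first show that minimum degree $2m/3$ guarantees a perfect fractional matching. Take a fractional vertex cover, and let $\alpha$ be the sum of the minimum weights in the three classes. Call the amount by which a weight exceeds the minimum in its class its excess. A vertex of minimum weight lies in at least $2m/3$ edges, and these are otherwise disjoint. So the total excess in the other two classes is at least $(2m/3)(1-\alpha)$. Adding the three such inequalities shows that the total excess is at least $m(1-\alpha)$. Hence the cover has weight at least $m$, and duality gives a perfect fractional matching.

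Now let $t$ be a large constant, and choose $t$ perfect fractional matchings in turn. After each choice, delete the edges that received weight at least $1/t$. Each vertex loses at most $t^2$ edges in total, so all the choices can be made. In the average of the $t$ fractional matchings, every edge has weight at most $2/t$. Since $H$ is linear, Theorem~\ref{thm:kahn} applies.
\end{proof}

We use the following form of Montgomery's template \cite{Mon2}.

\begin{lemma}[See {\cite[Lemma 2.16]{LWZ}}]\label{lem:template}
For all sufficiently large $m$, there is a $256$-regular bipartite graph with classes of size $7m$, each containing $2m$ marked vertices, with the following property. After deleting any $j\le m$ marked vertices from each class, the graph has a perfect matching.
\end{lemma}

\subsection{Group theory}

\begin{theorem}[Gallagher \cite{Gal}]\label{thm:gallagher}
In a group $G$ of order $n\geq2$, every element of $G'$ is a product of at most $1+\log_4n$ commutators.
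\end{theorem}

\begin{theorem}[Lev, Muzychuk and Pinchasi \cite{LMP}]\label{thm:basis}
Let $K$ be a non-trivial finite abelian group of exponent $d$, and let $B_1,\dots,B_k$ be generating sets of $K$, where $k>2d\ln\log_2|K|$. Then every element of $K$ is the sum of a submultiset of the multiset union of $B_1,\dots,B_k$.
\end{theorem}

\section{Transversals avoiding a sparse set of cells}\label{sec:robust}

In this section we prove Theorem~\ref{thm:robust}. Fix $c\in G$ with at most one square root, which exists by averaging. Define a permutation $\iota$ of $V$ by
\[
\iota(x_A)=(x^{-1}c^{-1})_B,\qquad \iota(y_B)=(y^{-1})_A,\qquad \iota(z_C)=(cz^{-1})_C .
\]
It has at most one fixed point. It maps edges of $H_G$ to edges, because $xyz=e$ implies
\[
y^{-1}\cdot x^{-1}c^{-1}\cdot cz^{-1}=(zxy)^{-1}=e .
\]
We call $e_C$ and $c_C$ the \textbf{exceptional} vertices. The two vertices $x_A,y_B$ of an edge $(x,y,z)$ satisfy $\iota(x_A)=y_B$ or $\iota(y_B)=x_A$ only if $z$ is exceptional.

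\subsection{Signed sums of edges}

We identify sets of vertices with their indicator vectors in $\mathbb Z^V$. A \textbf{signed set} is a vector with entries in $\{0,\pm1\}$. A \textbf{representation} of $u\in\mathbb Z^V$ of length $k$ is an expression $u=\sum_{i=1}^ks_ih_i$, where $s_i=\pm1$ and each $h_i$ is an edge of $H_G$. By cancelling terms, we always assume that no edge occurs with both signs.

\begin{lemma}\label{lem:short}
Let $W$ be a balanced set of charge zero. Then $W$ has a representation of length $O(|W|+\log n)$. If the product of the elements of $W$ in some order is $e$, then it has one of length $O(|W|)$.
\end{lemma}

\begin{proof}
Put $\langle g\rangle=g_A-e_A$, and write $u\approx u'$ if $u-u'$ has a representation of length $O(1)$. Comparing the edges $(e,y,y^{-1})$ and $(y,e,y^{-1})$ gives $y_B-e_B\approx\langle y\rangle$. Comparing $(xy,e,(xy)^{-1})$ and $(x,y,(xy)^{-1})$ then gives $\langle xy\rangle\approx\langle x\rangle+\langle y\rangle$. In particular, $\langle x^{-1}\rangle\approx-\langle x\rangle$, and $\langle g\rangle\approx0$ for every commutator $g$. Comparing $(z^{-1},e,z)$ and $(e,e,e)$ gives $z_C-e_C\approx\langle z\rangle$.

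Let $w$ be the product of the elements of $W$ in any order. Since $W$ is balanced and $(e,e,e)$ is an edge, $W-\langle w\rangle$ has a representation of length $O(|W|)$. If $w=e$ we are done. In general $w\in G'$, so by Theorem~\ref{thm:gallagher} the vector $\langle w\rangle$ has a representation of length $O(\log n)$.
\end{proof}

\subsection{Random subdivisions}

Let $u=\sum_{i=1}^ks_ih_i$ represent a signed set. For each vertex $v$, pair its occurrences in positive terms with its occurrences in negative terms, as far as possible. One occurrence is left over if $u(v)\ne0$, and none otherwise. We call each pair, and each leftover occurrence, a \textbf{link} at $v$. The leftover occurrences are the \textbf{root links}, and their vertices are the \textbf{roots}. Each term has three links. Two terms share at most one link, since otherwise they would be the same edge with opposite signs.

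For each link, choose an edge of $H_G$ through its vertex. Consider a term $h=(x,y,z)$, and let the edges chosen at its links be $(x,y_1,z_1)$, $(x_2,y,z_2)$ and $(x_3,y_3,z)$. Put
\[
x'=(y_3z_2)^{-1},\qquad y'=(z_1x_3)^{-1},\qquad z'=(x_2y_1)^{-1}.
\]
The triples $(x',y_3,z_2)$, $(x_3,y',z_1)$ and $(x_2,y_1,z')$ are edges, which we call the \textbf{corners} of $h$. The \textbf{centre} $(x',y',z')$ is also an edge, since
\[
x'y'z'=z_2^{-1}(x_3y_3)^{-1}(y_1z_1)^{-1}x_2^{-1}=z_2^{-1}\,zx\,x_2^{-1}=z_2^{-1}y^{-1}x_2^{-1}=e.
\]
In $\mathbb Z^V$ we have
\[
h=(\text{the three chosen edges})-(\text{the three corners})+(\text{the centre}).
\]
Substitute this for every term. The edges chosen at non-root links cancel, leaving a representation of $u$ of length at most $7k$. We call it a \textbf{subdivision}.

The \textbf{new vertices} are the two additional vertices chosen at each link, together with the vertices $x',y',z'$ of each term. There are at most $9k$ of them. Each new vertex occurs in one positive term and one negative term of the subdivision. Each root $v$ occurs in one term, of sign $u(v)$, and there are no other occurrences. So if the new vertices are distinct and are not roots, then the positive terms form a matching, and so do the negative terms.

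In a \textbf{random subdivision}, the edges at the links are chosen independently and uniformly.

\begin{lemma}\label{lem:subdivision}
Consider a representation of length $k$ of a signed set $u$.
\begin{enumerate}[label=(\roman*)]
\item In a random subdivision, each new vertex is uniformly distributed in its class. Each corner and centre is a uniformly random edge of $H_G$, and each remaining term is a uniformly random edge through its root.
\item With probability $1-O(k^2/n)$, the new vertices are distinct. If the representation contains no exceptional vertex, then with probability $1-O(k^2/n)$ no new vertex is mapped by $\iota$ to a new vertex.
\item If $n>12$ and no root is exceptional, then some subdivision contains no exceptional vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Each new vertex depends on one link, or on two links of the same term. It is a bijective function of the choice at each of these links when the other choice is fixed. In each corner and each centre, two of the vertices are therefore independent and uniform, and they determine the edge. This proves (i).

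If two new vertices $v,w$ depend on different sets of links, then each of the events $v=w$ and $\iota(v)=w$ has probability at most $1/n$. Two different new vertices depend on the same set of links only if they were chosen at the same link. They then lie in different classes, and they are related by $\iota$ only if that link is at an exceptional vertex. Since $\iota$ has at most one fixed point, (ii) follows.

For (iii), make the choices one link at a time. Each choice determines at most six new vertices, so at most $12$ of the $n$ options create an exceptional vertex.
\end{proof}

\begin{lemma}\label{lem:reservoir}
Let $1/n\ll p\ll1$. There is a set $R\subseteq V$, with at most $2pn$ vertices in each class and with $R\cap\iota(R)=\emptyset$, that has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every non-exceptional vertex lies in at least $p^3n$ edges whose other two vertices are in $R$.
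\item Take any representation of a signed set that has length at most $28$ and contains no exceptional vertex, with any choice of links. With probability at least $p^{280}$, all new vertices of a random subdivision lie in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Include each vertex in a set $R_0$ independently with probability $p$, and let $R=\{v\in R_0:\iota(v)\notin R_0\}$. Then $R\cap\iota(R)=\emptyset$, and the size bound holds with high probability. A set $I$ with $I\cap\iota(I)=\emptyset$ is contained in $R$ with probability $(p(1-p))^{|I|}$.

Fix a representation as in (ii), and let $\rho$ be the proportion of its subdivisions whose new vertices all lie in $R$. There are at most $252$ new vertices, so Lemma~\ref{lem:subdivision}(ii) gives
\[
\mathbb E\rho\geq(1-o(1))(p(1-p))^{252}\geq2p^{280}.
\]
By Lemma~\ref{lem:subdivision}(i), changing whether one vertex belongs to $R_0$ changes $\rho$ by $O(1/n)$. The bounded differences inequality shows that $\rho\ge p^{280}$, except with probability exponentially small in $n$. There are $n^{O(1)}$ representations and choices of links, so (ii) follows from a union bound.

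The same argument proves (i). Here we use that, for all but at most one edge $\{v,a,b\}$ through a non-exceptional vertex $v$, the set $\{a,b\}$ is disjoint from its image under $\iota$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:robust}}

Let $1/n\ll\gamma,\eta\ll p\ll1$, and put $D=X\cup Y\cup Z$. Call an edge of $H_G$ \textbf{allowed} if it lies inside $D$ and is not in $F$. Every vertex of $D$ lies in at least $(1-3\gamma)n$ allowed edges. By setting aside at most two disjoint allowed edges, we may assume that $D$ contains no exceptional vertex. The set $D$ is still balanced and has charge zero, and $|V\setminus D|=O(\gamma n)$.

Take $R$ from Lemma~\ref{lem:reservoir}, and let $R'=\{v\in R:v,\iota(v)\in D\}$. Note that $|R\setminus R'|=O(\gamma n)$.

\medskip\noindent\textbf{The absorber.}
A \textbf{pair} is a two-element set $\{v,\iota(v)\}$, recorded together with its first vertex $v$. Its type is the class of $v$. Three disjoint pairs, one of each type, form a balanced set of six vertices. The product of these vertices in a suitable order is
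\begin{equation}\label{eq:six}
x\cdot x^{-1}c^{-1}\cdot y\cdot y^{-1}\cdot cz^{-1}\cdot z=e.
\end{equation}
The pairs $\{v,\iota(v)\}$ with $v\in R'$ are disjoint. Put $m=\lceil pn\rceil$, and extend them greedily to a family of disjoint pairs inside $D$ with exactly $7m$ pairs of each type.

Place one copy of the graph from Lemma~\ref{lem:template} between the pairs of types $A$ and $B$, and another between the pairs of types $A$ and $C$. Do this so that the pairs coming from $R'$ are marked in every copy in which they appear. Let $\mathcal J$ be the family of six-element sets formed by a pair of type $A$ and one of its neighbours in each copy. Then $|\mathcal J|=O(pn)$.

By \eqref{eq:six} and Lemma~\ref{lem:short}, each $J\in\mathcal J$ has a representation of length $O(1)$. Treat the sets $J$ in turn, and take a random subdivision of this representation. By Lemma~\ref{lem:subdivision}, with probability $1-O(\gamma+p)-o(1)>0$, its terms are allowed edges, and its new vertices are distinct and avoid all the pairs and all vertices used earlier. We thus obtain disjoint sets $I_J$ of size $O(1)$, disjoint from the pairs, such that both $I_J$ and $I_J\cup J$ have perfect matchings of allowed edges.

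Let $\mathcal A$ be the union of all the pairs and all the sets $I_J$. It is balanced, has charge zero, and has size $O(pn)$. Every vertex of $D\setminus\mathcal A$ lies in at least $0.9n$ allowed edges inside $D\setminus\mathcal A$. By Lemma~\ref{lem:nibble}, there is a matching of these edges that covers all of $D\setminus\mathcal A$ except for a set $W$ of size at most $\eta n$. The set $W$ is balanced and has charge zero. It remains to cover $\mathcal A\cup W$.

\medskip\noindent\textbf{Splitting $W$ into bounded pieces.}
By Lemmas~\ref{lem:short} and~\ref{lem:subdivision}(iii), there is a representation $W=\sum_{i=1}^ks_ih_i$ with $k=O(\eta n)$ that contains no exceptional vertex. Form its links. At each non-root link, choose an edge through its vertex whose other two vertices lie in $R'$, with all these additional vertices distinct. This can be done greedily by Lemma~\ref{lem:reservoir}(i). Put
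\[
u_i=s_i\bigl(h_i-(\text{the edges chosen at the non-root links of }h_i)\bigr).
\]
Each $u_i$ is a signed set supported on $W\cup R'$, and it has a representation of length at most $4$. Each vertex of $W$ occurs in exactly one $u_i$, with positive sign. Each additional vertex occurs in exactly two of them, with opposite signs. No other vertices occur.

\medskip\noindent\textbf{Covering $W$.}
By Lemma~\ref{lem:subdivision}(iii), each $u_i$ has a representation of length at most $28$ with no exceptional vertex. For $i=1,\dots,k$ in turn, choose a subdivision of this representation with the following two properties.
\begin{itemize}
\item Its new vertices are distinct, lie in $R'$, and have not been used earlier as additional or new vertices.
\item None of its terms lies in $F$, and none of their images under $\iota$ lies in $F$.
\end{itemize}
Only $O(\eta n)$ vertices of $R'$ are ever used. By Lemmas~\ref{lem:subdivision} and~\ref{lem:reservoir}(ii), a random subdivision has these properties with probability at least $p^{280}-O(\gamma+\eta)-o(1)>0$.

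Let $I\subseteq R'$ be the set of all additional and new vertices used in the last two steps. The positive terms of the chosen subdivisions form a perfect matching $M^+$ of $W\cup I$, and the negative terms form a perfect matching $M^-$ of $I$. Hence $M^+\cup\iota(M^-)$ is a perfect matching of $W\cup I\cup\iota(I)$ consisting of allowed edges.

This matching covers exactly $|M^-|\le m$ pairs of each type, all of them marked. By Lemma~\ref{lem:template}, applied to both copies of the template, the remaining pairs can be partitioned into members of $\mathcal J$. For each $J$ in this partition, use the matching of $I_J\cup J$. For every other $J\in\mathcal J$, use the matching of $I_J$. This covers the rest of $\mathcal A$ and completes the proof. \qed

\section{Proof of the main theorem}\label{sec:main}

As in Section~\ref{sec:outline}, we regard $L$ as a hypergraph on $V$, and we call its edges cells. If $f$ takes values in an abelian group, then $f(W)$ denotes $\sum_{v\in W}f(v)$. A function $f\colon V\to Q$ is \textbf{equidistributed} if it takes each value exactly $n/|Q|$ times on each class.

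\subsection{Covering a small set of lines}

The following lemma holds for every Latin square.

\begin{lemma}\label{lem:cover}
Let $L$ be a Latin square of order $n$, let $Q$ be a finite abelian group, and let $f\colon V\to Q$ be equidistributed. Let $T,U\subseteq V$ be disjoint sets, each of size at most $\sqrt n/12$. Suppose that $f(h)=0$ for every cell $h$ avoiding $T$. Then $L$ has a matching $P$ of size $|T|$ that covers $T$, avoids $U$, and satisfies $f(V(P))=0$.
\end{lemma}

\begin{proof}
Put $q=n/|Q|$, and let $T_A$ be the set of rows in $T$. Define the \textbf{apparent label} of a cell $(x,y,z)$, or of the pair $(y,z)$, to be $-f(y)-f(z)$. For $a\in Q$, let $r(a)$ be the number of rows $x\in T_A$ with $f(x)=a$. For $\Lambda\subseteq Q$, put $r(\Lambda)=\sum_{a\in\Lambda}r(a)$.

\begin{claim}\label{claim:fresh}
Let $W\supseteq T$ have size at most $\sqrt n/2$. If $I\subseteq T_A$ and $\Lambda\subseteq Q$ satisfy $|I|>r(\Lambda)$, then some cell $(x,y,z)$ with $x\in I$ and $y,z\notin W$ has its apparent label outside $\Lambda$.
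\end{claim}

\begin{proof}
Suppose not. Let $W$ contain $w_B$ columns and $w_C$ symbols, and put $N=n-w_B-w_C$. Let $J$ consist of $I$ together with the rows $x\notin T$ with $f(x)\in\Lambda$. Then
\[
|J|=|I|+q|\Lambda|-r(\Lambda)\geq q|\Lambda|+1 .
\]
Each row in $J$ has at least $N$ cells whose column and symbol are outside $W$, and all these cells have apparent label in $\Lambda$. Different cells give different pairs $(y,z)$. So at least $(q|\Lambda|+1)N$ pairs outside $W$ have apparent label in $\Lambda$.

On the other hand, each column and each symbol lies in exactly $q|\Lambda|$ pairs with apparent label in $\Lambda$. By inclusion--exclusion, the number of such pairs outside $W$ is at most $q|\Lambda|N+w_Bw_C$. Hence $N\le w_Bw_C\le n/16$, a contradiction.
\end{proof}

We now find disjoint cells, one through each row of $T_A$, such that each $a\in Q$ is the apparent label of exactly $r(a)$ of them. Their columns and symbols will avoid $T\cup U$ and any cells already chosen for the other two classes.

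Suppose that some rows of $T_A$ have been assigned cells, with each apparent label $a$ used at most $r(a)$ times, and let $x_0\in T_A$ be unassigned. Start with $I=\{x_0\}$ and $\Lambda=\{a:r(a)=0\}$, so that $|I|=r(\Lambda)+1$. Repeatedly apply Claim~\ref{claim:fresh}, taking $W$ to consist of $T\cup U$, the vertices of all currently assigned cells, and the vertices of all cells found so far in this search. This gives a cell through a row $x\in I$ with apparent label $a\notin\Lambda$.

If $a$ is already used $r(a)$ times, add $a$ to $\Lambda$, add to $I$ the $r(a)$ rows whose assigned cells have this label, and continue. This preserves $|I|=r(\Lambda)+1$ and increases $|I|$. The search therefore finds at most $|T_A|$ cells. In particular $|W|\le5|T|+|U|\le\sqrt n/2$ throughout, as the claim requires.

Eventually the label $a$ is used fewer than $r(a)$ times. Assign the last cell found to $x$. If $x\ne x_0$, this releases the old cell of $x$, with apparent label $a'$ say. The label $a'$ entered $\Lambda$ through a cell in a row that joined $I$ before $x$ did. Assign that cell to that row, and continue in this way until $x_0$ is reached. The assigned cells are still disjoint, each label is still used within its bound, and one more row is assigned.

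When every row of $T_A$ is assigned, each label $a$ is used exactly $r(a)$ times. The value of $f$ on a cell is the label of its row minus its apparent label, so $f$ sums to zero over these cells. Repeating the argument for the columns and the symbols in $T$ gives $P$.
\end{proof}

\subsection{Passing to a quotient}

Let $S\subseteq V$ be a set of at most $n/100$ vertices, which will be the bad vertices. A \textbf{switcher} is a pair $(M^0,M^1)$ of matchings of $L$, each with at most three cells, that cover the same vertices of $S$. Either matching may be empty. Its \textbf{support} is $V(M^0)\cup V(M^1)$, and its \textbf{value} is $\sigma(V(M^1))-\sigma(V(M^0))$.

\begin{lemma}\label{lem:switchers}
Suppose that $n$ is large and that $G^\ab$ has exponent at most $\sqrt n/\log^3n$. Then there are a subgroup $K\le G^\ab$, disjoint sets $T,U\subseteq V$ of size $o(\sqrt n)$, and a family $\mathcal F$ of switchers with disjoint supports inside $U$, such that the following hold.
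\begin{enumerate}[label=(\roman*)]
\item Every switcher whose support avoids $T$ has its value in $K$.
\item Every element of $K$ is the sum of the values of a subfamily of $\mathcal F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose switchers in rounds, always with supports disjoint from all earlier supports. Within a round, we keep choosing a switcher whose value lies outside the subgroup generated by the values already chosen in that round. The round ends when there is no such switcher, which happens after at most $\log_2n$ choices.

Let $K_j$ be the subgroup generated in round $j$. Every switcher avoiding the supports from the first $j$ rounds has its value in $K_j$. In particular, $K_{j+1}\le K_j$.

Let $d$ be the exponent of $G^\ab$, and put $k=\lceil2d\ln\log_2n\rceil+1$. Run $(k+1)(\lfloor\log_2n\rfloor+1)$ rounds. A chain of subgroups of $G^\ab$ has at most $\lfloor\log_2n\rfloor+1$ distinct terms, so $K_j=K_{j+1}=\dots=K_{j+k}$ for some $j$. Call this subgroup $K$.

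Let $T$ be the union of the supports from the first $j$ rounds. Let $\mathcal F$ consist of the switchers from the next $k$ rounds, and let $U$ be the union of their supports. Then (i) holds. Property (ii) is trivial if $K=0$, and otherwise follows from Theorem~\ref{thm:basis}. Finally, $|T|+|U|=O(d\log^2n\log\log n)=o(\sqrt n)$.
\end{proof}

\begin{lemma}\label{lem:relabel}
Let $K$ and $T$ be as in Lemma~\ref{lem:switchers}, and put $Q=G^\ab/K$. There is an equidistributed function $f\colon V\to Q$ such that $f(v)=\sigma(v)+K$ for all $v\notin S\cup T$, and $f(h)=0$ for every cell $h$ avoiding $T$.
\end{lemma}

\begin{proof}
Define $f$ outside $S\cup T$ as in the statement. For $v\in S\setminus T$, call a cell through $v$ \textbf{plain} if its other two vertices lie outside $S\cup T$. More than $n/2$ cells through $v$ are plain. Any two of them form a switcher avoiding $T$, so they have the same charge modulo $K$. We can therefore define $f(v)$ so that $f$ vanishes on all plain cells through $v$.

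Let $h$ be any cell avoiding $T$. Choose disjoint plain cells through its vertices in $S$, and let $M^0$ be the resulting matching. Then $(M^0,\{h\})$ is a switcher avoiding $T$. The vertices of $S$ cancel in its value, so $f(h)=f(V(M^0))=0$.

It remains to extend $f$ to $T$ so that it is equidistributed. Put $q=n/|Q|$ and $t=|T|$, and let $t_A,t_B,t_C$ be the numbers of vertices of $T$ in the three classes. Let $\mu_A(a)$ be the number of rows outside $T$ on which $f$ equals $a$, and define $\mu_B$ and $\mu_C$ similarly. It suffices to show that these three functions are at most $q$ everywhere.

Take a row outside $T$ with label $a$. Its cells avoiding $T$ match the columns outside $T$ with the symbols outside $T$, leaving at most $t$ of these vertices unmatched. Hence
\[
\sum_{b\in Q}|\mu_B(b)-\mu_C(-a-b)|\le t .
\]
The rows outside $S\cup T$ take more than half of the values in $Q$, so every element of $Q$ is a difference of two such labels $a$. It follows that $\mu_B$ is within $2t$ of each of its translates in the $\ell^1$ norm. By averaging, it is within $2t$ of the constant function $(n-t_B)/|Q|$. Thus $d_B:=q-\mu_B$ satisfies $\|d_B\|_1\le3t$ and $\sum_bd_B(b)=t_B$. The corresponding statements hold for $d_C:=q-\mu_C$.

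For $a\in Q$, the number of pairs $(y,z)$ outside $T$ with $f(y)+f(z)=-a$ is therefore
\[
\sum_{b\in Q}\bigl(q-d_B(b)\bigr)\bigl(q-d_C(-a-b)\bigr)\le q(n-t_B-t_C)+9t^2 .
\]
Each row outside $T$ with label $a$ accounts for at least $n-t_B-t_C$ of these pairs, and different rows account for different pairs. Hence
\[
\mu_A(a)\le q+\frac{9t^2}{n-t}<q+1 .
\]
Since $q$ is an integer, $\mu_A(a)\le q$. The other two classes are symmetric.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\gamma\le1/100$ be as in Theorem~\ref{thm:robust}, and let $\eps\le\gamma^2/6$. We may assume that $n$ is large. Indeed, for bounded $n$ we can decrease $\eps$ until $\eps n^2<1$. Then $L=M(G)$, and the Hall--Paige theorem applies.

Let $S$ be the set of vertices lying in more than $\gamma n$ changed cells. Then $|S|\le3\eps n/\gamma\le\gamma n/2$.

In case (a), the exponent of $G^\ab$ is at most $\sqrt n/\log^3n$, and we take $K,T,U,\mathcal F$ and $f$ from Lemmas~\ref{lem:switchers} and~\ref{lem:relabel}. In case (b), let $T$ be the given set of lines, and take $K=0$, $f=\sigma$ and $U=\mathcal F=\emptyset$. In both cases $f$ is equidistributed and vanishes on the cells avoiding $T$. The function $\sigma+K$ is also equidistributed, and $G$ is a Hall--Paige group, so
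\[
f(V)=\sigma(V)+K=0 .
\]

We now choose three matchings of $L$.
\begin{itemize}
\item Let $P_0$ be the matching given by Lemma~\ref{lem:cover}.
\item Let $P_1$ be the union of the matchings $M^0$ over all $(M^0,M^1)\in\mathcal F$. It covers $S\cap U$.
\item Greedily choose a matching $P_2$ of at most $|S|$ cells that avoids $U\cup V(P_0)$ and covers the remaining vertices of $S$. This is possible because fewer than $n/10$ vertices must be avoided at each step.
\end{itemize}
Put $P=P_0\cup P_1\cup P_2$. The cells of $P_1\cup P_2$ avoid $T$, so $f(V(P))=0$, and hence $f(V\setminus V(P))=0$. The uncovered vertices lie outside $S\cup T$, where $f=\sigma+K$. Therefore
\[
\sigma(V\setminus V(P))\in K .
\]

By Lemma~\ref{lem:switchers}(ii), we can replace $M^0$ by $M^1$ in a suitable subfamily of $\mathcal F$ so that the uncovered vertices have charge zero. (In case (b) they already do.) The result is a matching $P'$ of $L$ that covers $S$, has at most $|S|+O(\sqrt n)\le\gamma n$ cells, and satisfies $\sigma(V\setminus V(P'))=0$. In case (c) we have $S=\emptyset$, and $P'=\emptyset$ has the same properties.

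Let $X,Y,Z$ be the sets of uncovered rows, columns and symbols. Let $F$ be the set of edges of $H_G[X,Y,Z]$ that are not cells of $L$. Each vertex lies in $n$ edges of $H_G$ and in $n$ cells of $L$. So a vertex outside $S$ lies in at most $\gamma n$ edges of $H_G$ that are not in $L$, and $F$ has maximum degree at most $\gamma n$. Theorem~\ref{thm:robust} now gives a perfect matching of $X\cup Y\cup Z$ consisting of cells of $L$. Together with $P'$, it forms a transversal. \qed

\section{Concluding remarks}\label{sec:concluding}

\subsubsection*{Large cyclic quotients}
We expect that conditions (a)--(c) can be dropped.

\begin{conjecture}
There is $\eps>0$ such that every Latin square differing from the table of a Hall--Paige group of order $n$ in at most $\eps n^2$ cells has a transversal.
\end{conjecture}

For groups of odd order this would follow from Ryser's conjecture, and the first case to consider is $\mathbb Z_p$ for $p$ prime. Our argument stops at $\sqrt n$ because of the term $w_Bw_C$ in Claim~\ref{claim:fresh}. Once this term reaches $n$, the cells lying in both an excluded column and an excluded symbol can outweigh a whole row, and the count no longer gives Hall's condition. A proof of the conjecture may have to use cells that contain several bad vertices.

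\subsubsection*{The best constant}
We made no attempt to optimise $\eps$ or $\gamma$. The example $\mathbb Z_2^2\times\mathbb Z_3^k$ shows that $\eps\le1/4$ in case (a). It would be interesting to know whether some Hall--Paige table is substantially closer than this to a Latin square with no transversal.

\subsubsection*{Groups of a different order}
A Latin square of order $n$ can also be close to the table of a group whose order is not $n$, as happens for prolongations. The number of rows then need not be divisible by the order of the quotient $Q$, so Lemma~\ref{lem:cover} does not apply directly. Extending Theorem~\ref{thm:main} to this setting would be a step towards Ryser's conjecture for all quasigroups in which almost every triple associates.

\end{document}
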